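\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\setlist{itemsep=3pt,parsep=0pt,topsep=2pt}
\let\subset\subseteq \let\eps\varepsilon
\def\le{\leqslant} \def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem*{Janson}{Janson's inequality}
\newtheorem*{Harris}{Harris' inequality}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newenvironment{claimproof}[1][Proof]
 {\begin{proof}[#1]\renewcommand{\qedsymbol}{$\scriptstyle\Box$}}{\end{proof}}

\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
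\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Var}{Var}

\title{The threshold for Simonovits' theorem in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a graph of chromatic number $r+1 \ge 3$ that can be made $r$-colourable by deleting one edge. Simonovits proved in 1968 that, for large $n$, the largest $H$-free subgraphs of $K_n$ are $r$-partite. We determine, for every such $H$, the threshold for this statement to hold in the random graph $G(n,p)$. It is $n^{-1/m_2(H)}(\log n)^{\gamma(H)}$, where $\gamma(H)$ is an explicit exponent which can be zero. The threshold had been found by DeMarco and Kahn for cliques, and by Hoshen and Samotij for strictly $2$-balanced graphs. We also prove a stability theorem with a linear error term, and determine the chromatic threshold of some graphs inside the critical window $p = \Theta(n^{-1/m_2(H)})$. The main tool is a form of Janson's inequality that applies to all near-maximum cuts at once.
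\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem says that the largest $K_{r+1}$-free graphs on $n$ vertices are $r$-partite. In 1968, Simonovits~\cite{Sim} identified the graphs that can replace the clique in this statement. An edge $f$ of a graph $H$ is \emph{critical} if $\chi(H-f) < \chi(H)$, and $H$ is \emph{edge-critical} if it has such an edge. He proved that if $H$ is edge-critical, $\chi(H) = r+1$ and $n$ is large, then every largest $H$-free subgraph of $K_n$ is $r$-partite. If $H$ has no critical edge this is false, since adding one edge to an $r$-partite graph cannot create a copy of $H$.

Much work has gone into transferring theorems of this kind from $K_n$ to the random graph $G(n,p)$; see~\cite{Con} for a recent survey. For approximate statements the answer is known for all $H$, and depends only on the \emph{$2$-density}
\[ m_2(H) \,=\, \max\bigg\{ \frac{e(F)-1}{v(F)-2} \,:\, F \subset H, \ v(F) \ge 3 \bigg\}. \]
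Indeed, by results of Conlon and Gowers~\cite{CG}, Schacht~\cite{Sch} and Samotij~\cite{Sam}, if $p \gg n^{-1/m_2(H)}$ then with high probability every largest $H$-free subgraph of $G(n,p)$ is within $o(pn^2)$ edges of being $r$-partite. This paper is about the exact statement.

\begin{defn}
A graph $\Gamma$ is \emph{$H$-Simonovits} if every largest $H$-free subgraph of $\Gamma$ is $(\chi(H)-1)$-partite.
\end{defn}

The study of this property in $G(n,p)$ was begun in 1990 by Babai, Simonovits and Spencer~\cite{BSS}, who established it for the triangle when $p \ge 1/2$. Brightwell, Panagiotou and Steger~\cite{BPS} proved it for every clique when $p \ge n^{-c}$, with $c > 0$ small. DeMarco and Kahn~\cite{DK1,DK2} found the threshold for cliques, and conjectured that their theorem has an analogue for all edge-critical graphs. Let us call a subgraph $F \subset H$ \emph{densest} if it attains the maximum defining $m_2(H)$, and recall that $H$ is \emph{strictly $2$-balanced} if it is its own only densest subgraph. For such graphs the conjecture was proved by Hoshen and Samotij~\cite{HS}: the threshold is $n^{-1/m_2(H)}(\log n)^{1/(e(H)-1)}$, and the constant they obtained was shown to be sharp by Hoshen, Samotij and Zhukovskii~\cite{HSZ}. As far as we know, the general case has remained open.

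The results just described suggest that passing from an approximate statement to an exact one costs only a power of $\log n$. This is not a general law. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{dense,sparse} discovered that it fails for chromatic thresholds, that is, when one asks which minimum degree forces an $H$-free subgraph of $G(n,p)$ to have bounded chromatic number. There the exact and the approximate problems can have different answers for all $n^{-1/m_2(H)} \ll p \ll 1$. We will show that no such behaviour occurs for Simonovits' theorem, whatever the graph $H$, and we will find the exact power of the logarithm.

\subsection{Our results}

The threshold depends on how the critical edges of $H$ sit relative to its densest subgraphs.

\begin{defn}\label{def:gamma}
Let $H$ be edge-critical with $\chi(H) \ge 3$. For a critical edge $f$, let $\gamma(f)$ be the maximum of $1/(e(F)-1)$ over the densest subgraphs $F \subset H$ that contain $f$, and let $\gamma(f) = 0$ if there are none. Set
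\[ \gamma(H) \,:=\, \min\big\{ \gamma(f) : f \text{ is critical} \big\} \qquad \text{and} \qquad p_H \,:=\, n^{-1/m_2(H)} (\log n)^{\gamma(H)}. \]
\end{defn}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
For every edge-critical graph $H$ with $\chi(H) \ge 3$ there exist $c, C > 0$ such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $p \ge C p_H$, then with high probability $G(n,p)$ is $H$-Simonovits.
\item If $1/n \ll p \le c\,p_H$, then with high probability $G(n,p)$ is not $H$-Simonovits.
\end{enumerate}
\end{theorem}

If $H$ has no critical edge, then a graph that is not $r$-partite is never $H$-Simonovits, so Theorem~\ref{thm:main} settles the problem, up to constant factors, for every non-bipartite~$H$. We do not determine the constants, and in this respect the results of~\cite{HS,HSZ} remain stronger for strictly $2$-balanced graphs.

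For those graphs $\gamma(H) = 1/(e(H)-1)$, but in general the exponent can be larger or smaller. The book $K_{1,1,t}$ has $m_2 = 2$ and $\gamma = 1/2$ for every $t$, so it has the same threshold as the triangle. The graph formed by joining a copy of $K_4$ to a copy of $K_{5,5}$ by one edge has $m_2 = 3$ and $\gamma = 0$. When $\gamma(H) = 0$, the exact statement has the same threshold as the approximate one.

We will deduce part~(a) from a stability theorem. F\"uredi~\cite{Fur} proved that a $K_{r+1}$-free graph with $t$ fewer edges than the Tur\'an graph can be made $r$-partite by deleting $t$ edges. Our second theorem is a version of this for all edge-critical graphs in $G(n,p)$. We write $b(\Gamma)$ for the largest number of edges in an $r$-partite subgraph of $\Gamma$.

\begin{theorem}\label{thm:stab}
Let $H$ be edge-critical with $\chi(H) = r+1 \ge 3$. For every $K \ge 1$ there exist $C, \xi > 0$ such that if $p \ge Cp_H$, then the following holds with high probability for $\Gamma = G(n,p)$. For every $0 \le t \le \xi p n^2$, every $H$-free subgraph of $\Gamma$ with at least $b(\Gamma) - t$ edges can be made $r$-partite by deleting at most $t/K$ edges.
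\end{theorem}

Theorem~\ref{thm:main}(a) is the case $t = 0$.

\subsection{Chromatic thresholds in the critical window}

The chromatic threshold $\delta_\chi(H,p)$ studied in~\cite{dense,sparse} is the infimum of those $d > 0$ for which, with high probability, the $H$-free spanning subgraphs of $G(n,p)$ with minimum degree at least $dpn$ have chromatic number bounded by a constant. If $\chi(H) = r+1 \ge 4$ and $m_2(H) > 2$, then it is shown in~\cite{sparse} that $\delta_\chi(H,p)$ equals $1$ for $\frac{\log n}{n} \ll p \ll n^{-1/m_2(H)}$, and equals $1 - 1/r$ for $n^{-1/m_2(H)} \ll p \ll 1$. The window between these ranges was left open~\cite[Problem~6.4]{sparse}. Theorem~\ref{thm:main} shows that for some graphs the transition is already complete at a finite point of the window.

\begin{corollary}\label{cor:window}
Let $H$ be edge-critical with $\chi(H) = r+1 \ge 4$, $m_2(H) > 2$ and $\gamma(H) = 0$. There exists $C > 0$ such that $\delta_\chi(H,p) = 1 - 1/r$ whenever $Cn^{-1/m_2(H)} \le p = o(1)$.
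\end{corollary}

\subsection{Near-maximum cuts}

Suppose that we add a few edges inside the parts of a cut of $G(n,p)$. If the cut is fixed in advance, then Janson's inequality shows that we create many edge-disjoint copies of $H$, and so lose more edges than we gain. The difficulty is that the cut is chosen after the graph is revealed, and the error probability is far too large for a union bound over all cuts. The papers~\cite{BPS,DK1,DK2,HS,HSZ} overcome this by studying the structure of the family of large cuts. In particular, DeMarco and Kahn combine a `rigidity' property of this family with Harris' inequality.

We borrow the idea of applying Harris' inequality to a cut that depends on the graph, but we avoid rigidity. We first plant some random copies of $H$, which changes the distribution very little. We then select the cut that maximises its size minus a small penalty for each planted copy that crosses it. This choice is monotone in the planted copies, and it singles out a bad cut if there is one. The outcome, Lemma~\ref{lem:key}, recovers the conclusion of Janson's inequality for all near-maximum cuts, losing only a constant factor in the exponent. It needs no assumption about balancedness, and so it also gives a short proof of the theorem of DeMarco and Kahn.

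\subsection{The structure of the paper}

Section~\ref{sec:prelim} collects our tools, and reduces Theorem~\ref{thm:stab} to two propositions. In Section~\ref{sec:lower} we give the constructions that prove Theorem~\ref{thm:main}(b). Section~\ref{sec:key} contains the key lemma, which we use in Section~\ref{sec:sparse} to deal with all $p$ below a small constant. Larger values of $p$ are treated in Section~\ref{sec:dense}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $H$ is a fixed edge-critical graph with $h$ vertices and $\chi(H) = r+1 \ge 3$. We write $m_2 = m_2(H)$, and note that $m_2 > 1$ because $H$ contains a cycle. We fix a critical edge $xy$ with $\gamma(xy) = \gamma(H)$, and a proper colouring $\pi \colon V(H) \to [r]$ of $H - xy$. Then $\pi(x) = \pi(y)$, and we may assume that this colour is $1$. We write $\Gamma = G(n,p)$ and $V = V(\Gamma)$, and assume that $n$ is large.

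\begin{fact}\label{fact:p}
Let $C \ge 1$ and $p \ge Cp_H$, and let $F \subset H$ have at least one edge. Then $n^{v(F)}p^{e(F)}$ is at least
\begin{enumerate}[label=\textup{(\alph*)}]
\item $pn^2$ in all cases,
\item $Cpn^2$ if $e(F) \ge 2$,
\item $Cpn^2\log n$ if $e(F) \ge 2$ and $xy \in E(F)$.
\end{enumerate}
\end{fact}

\begin{proof}
The case $e(F) = 1$ is trivial. If $e(F) \ge 2$, then
\[ n^{v(F)-2}p^{e(F)-1} \,\ge\, C (\log n)^{\gamma(H)(e(F)-1)} \cdot n^{v(F)-2-(e(F)-1)/m_2}. \]
The exponent of $n$ is positive unless $F$ is densest, when it is zero. If $F$ is densest and contains $xy$, then $\gamma(H)(e(F)-1) \ge 1$.
\end{proof}

\subsection{Probabilistic tools}

We use the Chernoff bound, the bounded differences inequality and the Efron--Stein inequality in their standard forms~\cite{BLM,JLR}.

Given a finite set $E$, let $E_p$ be the random subset that contains each element independently with probability $p$. By an \emph{$s$-uniform family} on $E$ we mean a non-empty list $\cF = (S_i)_{i \in \cI}$ of $s$-element subsets of $E$, its \emph{members}. Repetitions are allowed, and members are always counted with multiplicity. Let $\mu = |\cI|p^s$, and define $\Phi = \Phi(\cF,p)$ by
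\begin{equation}\label{eq:Phi}
\frac{1}{\Phi} \,=\, \Ex\Big[ \one\big[S \cap S' \ne \emptyset\big] \cdot p^{-|S \cap S'|} \Big],
\end{equation}
where $S$ and $S'$ are independent, uniformly random members. In the notation of~\cite[Theorem~2.14]{JLR}, we have $\Phi = \mu^2/\bar\Delta$.

\begin{Janson}
For $0 < \eta \le 1$, the probability that $E_p$ contains at most $(1-\eta)\mu$ members of $\cF$ is at most $e^{-\eta^2\Phi/2}$.
\end{Janson}

\begin{Harris}[\cite{Har}]
Given finitely many independent real random variables, any two increasing events, and any two decreasing events, are non-negatively correlated. An increasing event and a decreasing event are non-positively correlated.
\end{Harris}

If $p \ge n^{-1/m_2}$, then with high probability $\Gamma$ has the following two properties. The first follows from the Chernoff bound, and the second from a theorem of Vu~\cite{Vu}.
\begin{enumerate}[label=(A\arabic*)]
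\item\label{A:deg} Every vertex has degree at most $2pn$.
\item\label{A:spec} The adjacency matrix $A$ satisfies $\|A - p\one\one^T\| \le 3\sqrt{pn}$ in the operator norm.
\end{enumerate}

\subsection{Cuts and stability}

A \emph{colouring} is an arbitrary map $\sigma \colon V \to [r]$, and we denote its classes by $V_1,\dots,V_r$. It is \emph{balanced} if each class has at least $n/2r$ vertices. A pair of vertices is \emph{crossing} if they have different colours, and \emph{internal} otherwise. The \emph{deficit} $\df(\sigma)$ is $b(\Gamma)$ minus the number of crossing edges of $\Gamma$.

By~\ref{A:spec}, the number of internal edges is $\frac p2\sum_i |V_i|^2 \pm \frac32 n\sqrt{pn}$. It follows that
\begin{equation}\label{eq:def}
b(\Gamma) = \bigg( 1 - \frac1r + o(1) \bigg)\frac{pn^2}{2} \qquad \text{and} \qquad \df(\sigma) \ge \frac p2 \sum_{i=1}^r \Big( |V_i| - \frac nr \Big)^2 - o(pn^2).
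\end{equation}
In particular, every colouring with deficit at most $pn^2/10r^2$ is balanced.

The following theorem was proved by Conlon and Gowers~\cite{CG} for strictly $2$-balanced graphs, and by Samotij~\cite{Sam} in general.

\begin{theorem}\label{thm:sam}
For every $\delta > 0$ there exist $C, \xi > 0$ such that if $p \ge Cn^{-1/m_2}$, then with high probability every $H$-free subgraph of $G(n,p)$ with at least $\big(1 - \frac1r - \xi\big)p\binom n2$ edges can be made $r$-partite by deleting at most $\delta pn^2$ edges.
\end{theorem}

Given a spanning subgraph $G \subset \Gamma$, we say that a colouring $\sigma$ is \emph{optimal} for $G$ if it minimises the number of internal edges of $G$. Note that then each vertex has at least as many $G$-neighbours in every other class as in its own. Let $I$ be the set of internal edges of $G$, and let $D$ be the set of crossing edges of $\Gamma$ that are not in $G$. Then
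\begin{equation}\label{eq:identity}
b(\Gamma) - e(G) \,=\, \df(\sigma) + |D| - |I|.
\end{equation}

\begin{defn}
A \emph{$(K,\delta)$-obstruction} is an $H$-free spanning subgraph $G \subset \Gamma$, together with an optimal colouring $\sigma$, such that $|I| \le \delta pn^2$ and $\df(\sigma) + |D| < K|I|$.
\end{defn}

Our task is to rule out obstructions, which we do separately in two ranges of $p$.

\begin{prop}\label{prop:sparse}
There exists $p_0 = p_0(H) > 0$ such that for every $K \ge 2$ there exist $\delta, C > 0$ with the following property. If $Cp_H \le p \le p_0$, then with high probability $G(n,p)$ contains no $(K,\delta)$-obstruction.
\end{prop}

\begin{prop}\label{prop:dense}
For every $p_0 > 0$ and $K \ge 2$ there exists $\delta > 0$ such that if $p \ge p_0$, then with high probability $G(n,p)$ contains no $(K,\delta)$-obstruction.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
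By the two propositions, there exist $\delta$ and $C$ such that for $p \ge Cp_H$, with high probability there is no $(K+1,\delta)$-obstruction. Let $G$ be $H$-free with at least $b(\Gamma) - t$ edges, and let $\sigma$ be optimal for $G$. If $C$ is large and $\xi$ is small, then $|I| \le \delta pn^2$ by~\eqref{eq:def} and Theorem~\ref{thm:sam}. Hence $\df(\sigma) + |D| \ge (K+1)|I|$, and~\eqref{eq:identity} gives $|I| \le t/K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
Fix $d > 1 - 1/r$. By Theorem~\ref{thm:main}(a) and~\eqref{eq:def}, with high probability no $H$-free spanning subgraph has minimum degree at least $dpn$. Thus $\delta_\chi(H,p) \le 1 - 1/r$. The reverse inequality holds whenever $\chi(H) \ge 4$ and $n^{-1/2} \ll p \ll 1$, by~\cite[Theorem~3.5]{sparse}.
\end{proof}

\section{The lower bounds: constructions}\label{sec:lower}

In this section we prove Theorem~\ref{thm:main}(b), by finding an $H$-free subgraph with more than $b(\Gamma)$ edges. Set $c_1 = 1/10r$. For small $p$, we simply delete an edge from every copy of a densest subgraph.

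\begin{prop}\label{prop:low1}
If $1/n \ll p \le c_1 n^{-1/m_2}$, then with high probability $G(n,p)$ is not $H$-Simonovits.
\end{prop}

\begin{proof}
Let $F$ be a densest subgraph of $H$, and let $X$ count its copies in $\Gamma$. Then $\Ex[X] \le n^{v(F)}p^{e(F)} \le c_1pn^2$. Every $F' \subset F$ with at least one edge satisfies $e(F) - e(F') \ge m_2\big(v(F) - v(F')\big)$, so $n^{v(F)-v(F')}p^{e(F)-e(F')} \le 1$. Summing over the possible intersections $F'$ of two copies gives $\Var(X) = O(pn^2)$, so with high probability $X \le pn^2/5r$. On the other hand, since $pn \to \infty$, the Chernoff bound and a union bound over colourings show that with high probability $e(\Gamma) - b(\Gamma) \ge pn^2/3r$. Deleting one edge from each copy of $F$ therefore leaves more than $b(\Gamma)$ edges.
\end{proof}

This proves Theorem~\ref{thm:main}(b) when $\gamma(H) = 0$. In the remaining range we show that an internal edge can be added to a maximum cut. This is the obstacle that also determines the threshold in~\cite{DK2,HSZ}.

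\begin{prop}\label{prop:low2}
If $\gamma(H) > 0$, then there exists $c > 0$ such that for $c_1n^{-1/m_2} \le p \le c\,p_H$, with high probability $G(n,p)$ is not $H$-Simonovits.
\end{prop}

\begin{proof}
For each critical edge $f$, fix a densest subgraph $F_f$ that contains $f$ and satisfies $\gamma(H)(e(F_f)-1) \le 1$. Taking $c \le 1$, we have
\begin{equation}\label{eq:rooted}
n^{v(F_f)-2}p^{e(F_f)-1} \,\le\, c\log n.
\end{equation}
A \emph{cover} of a pair $uv$ in a graph consists of a critical edge $f$ and an injection $V(F_f) \to V$ that maps $f$ onto $uv$, and maps every other edge of $F_f$ to an edge of the graph. Set $\zeta = (1 - 1/m_2)/4$, so that $pn \ge n^{3\zeta}$.

Let $Z$ be the number of $(r+1)$-sets of vertices in which no pair has a cover in $\Gamma$. By Harris' inequality and~\eqref{eq:rooted}, if $c$ is small enough then
\[ \Ex[Z] \,\ge\, \binom{n}{r+1}\exp\bigg( -4\binom{r+1}{2}e(H) \cdot c\log n \bigg) \,\ge\, n^{r+1-\zeta}. \]
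For a pair $g$, let $W_g$ be the number of covers in $\Gamma + g$, of any pair, that use $g$ as an edge. By~\eqref{eq:rooted} we have $\Ex[W_g] = O(p^{-1}\log n)$. Pairs of such covers that share $v'$ vertices and $e'$ edges contribute $O\big( (p^{-1}\log n)^2 / (n^{v'-2}p^{e'-1}) \big)$ to $\Ex[W_g^2]$, and $n^{v'-2}p^{e'-1} = \Omega(1)$ because $p \ge c_1n^{-1/m_2}$. Thus $\Ex[W_g^2] = O(p^{-2}\log^2 n)$. Changing the state of $g$ changes $Z$ by at most $n^{r-1}W_g$, so the Efron--Stein inequality gives
\[ \Var(Z) \,\le\, p\sum_g n^{2r-2}\,\Ex[W_g^2] \,=\, O\big( n^{2r+1}\log^2 n \big) \,=\, o\big( \Ex[Z]^2 \big). \]
Hence with high probability $Z \ge n^{r+1-\zeta}/2$. Every $(r+1)$-set contains an internal pair, so in this case every colouring has at least $n^{2-\zeta}/2$ internal pairs with no cover in $\Gamma$.

Given a colouring $\sigma$, let $\Gamma_\sigma$ be the graph of crossing edges, and let $Q_\sigma$ be the set of internal pairs with no cover in $\Gamma_\sigma$. We have just shown that with high probability $|Q_\sigma| \ge n^{2-\zeta}/2$ for all $\sigma$. Since $Q_\sigma$ is independent of the internal edges, the probability that some $Q_\sigma$ is this large and contains no edge of $\Gamma$ is at most $r^n\exp(-pn^{2-\zeta}/2) = o(1)$.

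Now let $\sigma$ have deficit zero, and let $uv \in Q_\sigma$ be an edge of $\Gamma$. A copy of $H$ in $\Gamma_\sigma + uv$ would use $uv$ as a critical edge, and so would give a cover of $uv$ in $\Gamma_\sigma$. Therefore $\Gamma_\sigma + uv$ is $H$-free, and it has $b(\Gamma) + 1$ edges.
\end{proof}

\section{Janson's inequality for near-maximum cuts}\label{sec:key}

In this section we prove our main tool. We state it for general set systems. In the applications, $\cP$ will be a set of colourings, $B_\sigma$ will be the set of crossing pairs, and $a_\sigma$ will count crossing edges that have already been revealed. Note that there is no restriction on the size of $\cP$.

\begin{lemma}\label{lem:key}
For every $s \in \N$ and $0 < \rho \le 1$ there exists $c > 0$ such that the following holds. Let $0 < p \le c$, and let $\cF$ be an $s$-uniform family on $E$ with $\Phi = \Phi(\cF,p) \ge 1/c$. Let $\cP$ be a finite set. For each $\sigma \in \cP$, let $a_\sigma$ be a real number and let $B_\sigma \subset E$ contain at least a $\rho$-fraction of the members of $\cF$. Write
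\[ \val(\sigma,R) \,:=\, a_\sigma + |B_\sigma \cap R|. \]
Then, with probability at least $1 - e^{-c\Phi}$, the set $R = E_p$ has the following property. For every $\sigma \in \cP$ with
\[ \val(\sigma,R) \,\ge\, \max_{\tau \in \cP}\, \val(\tau,R) - c\Phi, \]
the set $B_\sigma \cap R$ contains more than $c\Phi$ pairwise disjoint members of $\cF$.
\end{lemma}

The proof has three steps. We first show that $R$ is very likely to contain about the expected number of $k$-tuples of disjoint members, where $k$ is a small multiple of $\Phi$. This allows us to replace $R$ by a random set in which such a tuple has been planted. Both steps use standard devices: thinning, as in~\cite[Chapter~2]{JLR}, and planting, as in~\cite{AC}. The third step, which bounds the probability of failure in the planted model, is the new one.

\begin{proof}
Set $\eta = \rho/100$, define $0 < \theta < 1$ by $(1-\theta)^s = 1-\eta$, and choose $\kappa > 0$ with
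\begin{equation}\label{eq:kappa}
2\kappa\big( 1 + s\log(1/\theta) \big) \,\le\, \eta^2/4.
\end{equation}
Let $c \le \rho\kappa/20$ be sufficiently small, and set $k = \lceil \kappa\Phi \rceil$. Then $k$ is large, $k \le 2\kappa\Phi$ and $c\Phi \le \rho k/20$. Let $\cW$ be the collection of sets $R \subset E$ that do not have the property in the lemma. Say that $R$ is \emph{rich} if, after deleting any $sk$ or fewer elements, it still contains at least $(1-2\eta)\mu$ members of $\cF$.

\begin{claim}\label{clm:rich}
$\Pr\big( E_p \text{ is not rich} \big) \le e^{-k}$.
\end{claim}

\begin{claimproof}[Proof of Claim~\ref{clm:rich}]
Delete each element of $E_p$ independently with probability $\theta$. The resulting set $R'$ is distributed as $E_{(1-\theta)p}$. The expected number of members it contains is $(1-\eta)\mu$, and $\Phi(\cF,(1-\theta)p) \ge (1-\eta)\Phi$ by~\eqref{eq:Phi}. By Janson's inequality, $R'$ contains fewer than $(1-2\eta)\mu$ members with probability at most $e^{-\eta^2\Phi/4}$. Given that $E_p$ is not rich, this event has probability at least $\theta^{sk}$. The probability in the claim is therefore at most $\theta^{-sk}e^{-\eta^2\Phi/4}$, which is at most $e^{-k}$ by~\eqref{eq:kappa}.
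\end{claimproof}

We now define the planted model. Let $R_0$ be distributed as $E_p$, and let $(N_i)_{i \in \cI}$ be independent Poisson variables of mean $k/|\cI|$, independent of $R_0$. We think of $S_i$ as being planted $N_i$ times. Let $U$ be the union of the planted members, and set $R^+ = R_0 \cup U$. Let $\cD$ be the event that $\sum_i N_i = k$ and $|U| = sk$, that is, that exactly $k$ members are planted and they are pairwise disjoint.

\begin{claim}\label{clm:plant}
$\Pr\big( E_p \in \cW \text{ and } E_p \text{ is rich} \big) \le 3\sqrt{k}\, e^{3\eta k} \cdot \Pr\big( R^+ \in \cW \text{ and } \cD \big)$.
\end{claim}

\begin{claimproof}[Proof of Claim~\ref{clm:plant}]
For $R \subset E$, let $Y(R)$ be the number of ordered $k$-tuples of pairwise disjoint members contained in $R$. If $R$ is rich, then choosing the members one at a time shows that $Y(R) \ge \big((1-2\eta)\mu\big)^k \ge e^{-3\eta k}\mu^k$.

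Conditional on $\sum_i N_i = k$, the planted members are $k$ independent uniform samples from $\cF$. Moreover, $\Pr(R_0 \cup U' = R) = p^{-|U'|}\,\Pr(E_p = R)$ for each fixed $U' \subset R$. Hence
\[ \Pr\big( R^+ = R \text{ and } \cD \big) \,=\, \frac{e^{-k}k^k}{k!} \cdot \frac{Y(R)}{|\cI|^k p^{sk}} \cdot \Pr(E_p = R) \,\ge\, \frac{1}{3\sqrt k} \cdot \frac{Y(R)}{\mu^k} \cdot \Pr(E_p = R). \]
Summing over the rich sets $R \in \cW$ proves the claim.
\end{claimproof}

\begin{claim}\label{clm:harris}
$\Pr\big( R^+ \in \cW \text{ and } \cD \big) \le e^{-\rho k/8} + e^{-k}$.
\end{claim}

\begin{claimproof}[Proof of Claim~\ref{clm:harris}]
For $\sigma \in \cP$, let $N(\sigma)$ be the sum of $N_i$ over those $i$ with $S_i \subset B_\sigma$. This is a Poisson variable of mean at least $\rho k$, so $\Pr\big( N(\sigma) \le \rho k/2 \big) \le e^{-\rho k/8}$. Define
\[ w(\sigma) \,:=\, \val(\sigma,R_0) + \sum_{i \in \cI} N_i\,|S_i \cap B_\sigma| - \frac{N(\sigma)}{2}, \]
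and let $\sigma^*$ be the first maximiser of $w$ in a fixed ordering of $\cP$.

Fix $\sigma$, and condition on $R_0$ and on those $N_i$ with $S_i \not\subset B_\sigma$. Increasing one of the remaining variables $N_i$ by one increases $w(\sigma)$ by exactly $s - \frac12$. For any $\tau \in \cP$, it increases $w(\tau)$ by $s - \frac12$ if $S_i \subset B_\tau$, and by at most $s-1$ otherwise. The event $\sigma^* = \sigma$ is therefore increasing in the remaining variables. The event $N(\sigma) \le \rho k/2$ is decreasing, and depends on these variables alone. By Harris' inequality,
\[ \Pr\big( \sigma^* = \sigma \text{ and } N(\sigma) \le \rho k/2 \big) \,\le\, \Pr(\sigma^* = \sigma) \cdot e^{-\rho k/8}. \]
Summing over $\sigma$, we obtain
\begin{equation}\label{eq:selected}
\Pr\big( N(\sigma^*) \le \rho k/2 \big) \,\le\, e^{-\rho k/8}.
\end{equation}
Next, $U$ is independent of $R_0$, so since $p \le c$ is small,
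\begin{equation}\label{eq:overlap}
\Pr\big( \cD \text{ and } |U \cap R_0| \ge \rho k/16 \big) \,\le\, 2^{sk}p^{\rho k/16} \,\le\, e^{-k}.
\end{equation}

Suppose now that $\cD$ holds, that $|U \cap R_0| < \rho k/16$, and that $R^+ \in \cW$, with witness $\sigma$. The planted members are disjoint and lie in $R^+$, so $N(\sigma) \le c\Phi$. Also, for every $\tau \in \cP$,
\[ w(\tau) \,=\, \val(\tau,R^+) + |B_\tau \cap U \cap R_0| - \frac{N(\tau)}{2}. \]
Since $w(\sigma^*) \ge w(\sigma)$ and $\val(\sigma^*,R^+) \le \val(\sigma,R^+) + c\Phi$, it follows that
\[ N(\sigma^*) \,\le\, N(\sigma) + 2c\Phi + 2|U \cap R_0| \,\le\, \frac{3\rho k}{20} + \frac{\rho k}{8} \,\le\, \frac{\rho k}{2}. \]
The claim now follows from~\eqref{eq:selected} and~\eqref{eq:overlap}.
\end{claimproof}

Combining the three claims, and recalling that $\eta = \rho/100$ and that $k$ is large, we get
\[ \Pr(E_p \in \cW) \,\le\, e^{-k} + 3\sqrt k\, e^{3\eta k}\big( e^{-\rho k/8} + e^{-k} \big) \,\le\, e^{-\rho k/20} \,\le\, e^{-c\Phi}, \]
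as required.
\end{proof}

\section{The upper bound for small \texorpdfstring{$p$}{p}}\label{sec:sparse}

In this section we prove Proposition~\ref{prop:sparse}. As in~\cite{DK2,HS}, we distinguish two cases, according to whether or not most of the internal edges of an obstruction meet a vertex of large internal degree.

If they do not, then we keep only a $1/\log n$ fraction of $I$, and consider the copies of $H$ that use one of these edges as $xy$. Thinning $I$ in this way makes the union bound over its choices affordable. If they do, then many vertices have many $G$-neighbours in every class, and we consider the copies of $H$ that use one of these vertices as $x$. In both cases Lemma~\ref{lem:key} produces too many edge-disjoint copies for $D$ to destroy.

Let $\cF$ be a family of sets of pairs of vertices. We say that a colouring $\sigma$ is \emph{$t$-weak} for $\cF$ if $\df(\sigma) \le t$, and at most $t$ pairwise disjoint members of $\cF$ consist of crossing edges of $\Gamma$.

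\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
\setcounter{claim}{0}
Set $\rho = (3r)^{-h}$, let $c > 0$ be small enough that Lemma~\ref{lem:key} holds for this $\rho$ and every $1 \le s \le e(H)$, and set $p_0 = c$. Given $K \ge 2$, choose $\eps > 0$ sufficiently small in terms of $H$ and $K$. Then choose $\delta > 0$ sufficiently small and $C$ sufficiently large in terms of $H$, $K$ and $\eps$. Implicit constants below depend only on $H$ unless indicated otherwise.

Given a graph $J$ on $V$ with $m \ge 1$ edges, fix an orientation of each edge. Let $\cF_J$ have one member for each injection $\varphi \colon V(H) \to V$ such that $(\varphi(x),\varphi(y))$ is an oriented edge of $J$, namely the image under $\varphi$ of $E(H) \setminus \{xy\}$.

\begin{claim}\label{clm:low}
With high probability, the following holds for every graph $J$ on $V$ with $1 \le m \le 2\delta pn^2/\log n$ edges and maximum degree at most $2\eps pn/\log n$. No balanced colouring in which all edges of $J$ are internal is $(2Km\log n)$-weak for $\cF_J$.
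\end{claim}

\begin{claimproof}[Proof of Claim~\ref{clm:low}]
Fix $J$, and let $\cP$ be the set of balanced colourings in which its edges are internal. Let $\sigma \in \cP$ and $uv \in E(J)$, and relabel the classes so that $u,v \in V_1$. A random injection that maps $xy$ to $uv$ sends each $z \in V(H)$ into $V_{\pi(z)}$ with probability at least $(3r)^{-h}$. So at least a $\rho$-fraction of the members of $\cF_J$ consist of crossing pairs.

We next bound $\Phi = \Phi(\cF_J,p)$ using~\eqref{eq:Phi}. Let $\varphi$ and $\psi$ be independent random injections as above. If their members intersect, then the intersection is $\psi(F)$ for some subgraph $F \subset H - xy$ with at least one edge and no isolated vertices, and $\psi$ maps $V(F)$ into the image of $\varphi$. Given $\varphi$ and $F$, the latter event has probability
\[ O\big( n^{-v(F)} \big), \qquad O\bigg( \frac{\Delta(J)}{m}\, n^{1-v(F)} \bigg) \qquad \text{or} \qquad O\bigg( \frac{1}{m}\, n^{2-v(F)} \bigg), \]
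according as $F$ contains none, one or both of $x$ and $y$. We multiply by $p^{-e(F)}$, and apply Fact~\ref{fact:p}(a) to $F$ in the first two cases and Fact~\ref{fact:p}(c) to $F + xy$ in the third. This gives
\[ \frac1\Phi \,=\, O\bigg( \frac{1}{pn^2} + \frac{\Delta(J)}{m\,pn} + \frac{1}{Cm\log n} \bigg) \,=\, O\bigg( \frac{\delta + \eps + 1/C}{m\log n} \bigg). \]
By the choice of constants, $c\Phi \ge 2Km\log n$.

Apply Lemma~\ref{lem:key} with $E = \binom V2$, $a_\sigma = 0$ and $B_\sigma$ the set of crossing pairs. The claim fails for $J$ with probability at most $n^{-2Km} \le n^{-4m}$, and there are at most $n^{2m}$ graphs $J$ with $m$ edges.
\end{claimproof}

For the second case, set $d = \lceil \eps pn/2 \rceil$. A \emph{fan} consists of a set $X \subset V$ with $1 \le |X| \le 2\delta n/\eps$ and, for each $v \in X$, disjoint sets $U_1(v),\dots,U_r(v) \subset V \setminus X$ of size $d$, whose unions $U(v) = \bigcup_i U_i(v)$ satisfy
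\begin{equation}\label{eq:fan}
\sum_{v,v' \in X} |U(v) \cap U(v')|^j \,\le\, 10^h \Big( |X|(pn)^j + |X|^2(p^2n)^j \Big) \qquad \text{for all } 1 \le j \le h.
\end{equation}
The fan is \emph{in $\Gamma$} if each $v \in X$ is adjacent in $\Gamma$ to all of $U(v)$. A colouring \emph{respects} it if $U_i(v) \subset V_i$ for all $v$ and $i$.

We associate with a fan the following family $\cF$. It has one member for each $v \in X$ and each injection $\varphi \colon V(H - x) \to V \setminus X$ such that $\varphi(z) \in U_{\pi(z)}(v)$ for every neighbour $z$ of $x$, namely the image under $\varphi$ of $E(H-x)$. The members are non-empty, since $\chi(H-x) \ge 2$.

\begin{claim}\label{clm:high}
With high probability, for every fan in $\Gamma$, no balanced colouring that respects it is $(8K|X|pn)$-weak for the associated family.
\end{claim}

\begin{claimproof}[Proof of Claim~\ref{clm:high}]
Fix a fan, and let $\cP$ be the set of balanced colourings that respect it. For $\sigma \in \cP$, a random injection $\varphi$ as above sends each $z$ into $V_{\pi(z)}$ with probability at least $(3r)^{-h}$, because $|X|/n$ is small. So again at least a $\rho$-fraction of the members consist of crossing pairs.

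To bound $\Phi$, let $(v,\varphi)$ and $(v',\psi)$ index independent random members. Then $v$ and $v'$ are independent and uniform on $X$. Given $v$, the law of $\varphi$ is at most $2^h$ times the law in which the values $\varphi(z)$ are independent, uniform on $U_{\pi(z)}(v)$ if $z$ is adjacent to $x$, and uniform on $V$ otherwise. The same holds for $\psi$.

If the two members intersect, then the intersection is $\varphi(F)$ for some $F \subset H - x$ with at least one edge and no isolated vertices, and there is an embedding $\iota \colon F \to H - x$ such that $\varphi(z) = \psi(\iota(z))$ for all $z \in V(F)$. Fix $F$ and $\iota$, and let $j$ be the number of $z \in V(F)$ such that both $z$ and $\iota(z)$ are adjacent to $x$. Given $v$ and $v'$, these equalities hold with probability
\[ O(1) \cdot n^{j - v(F)} \bigg( \frac{|U(v) \cap U(v')|}{d^2} \bigg)^j. \]
If $j = 0$ this is $O(n^{-v(F)})$. If $j \ge 1$, then by~\eqref{eq:fan} its average over $v$ and $v'$ is
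\[ O_\eps(1) \cdot n^{-v(F)}\bigg( 1 + \frac{1}{|X|p^j} \bigg). \]
Now $n^{v(F)}p^{e(F)} \ge pn^2$ by Fact~\ref{fact:p}(a). If $j \ge 1$, then Fact~\ref{fact:p}(b), applied to $F$ together with $x$ and $j$ edges at $x$, also gives $n^{v(F)+1}p^{e(F)+j} \ge Cpn^2$. Multiplying by $p^{-e(F)}$ and summing over $F$ and $\iota$, we obtain
\[ \frac1\Phi \,=\, O_\eps\bigg( \frac{1}{pn^2} + \frac{1}{C|X|pn} \bigg) \,=\, O_\eps\bigg( \frac{\delta + 1/C}{|X|pn} \bigg). \]
By the choice of $\delta$ and $C$, we have $c\Phi \ge (8K + r + 2)|X|pn$.

Reveal the edges of $\Gamma$ that meet $X$, which determine whether the fan is in $\Gamma$. Apply Lemma~\ref{lem:key} with $E = \binom{V \setminus X}{2}$, taking $B_\sigma$ to be the set of crossing pairs in $E$, and $a_\sigma$ to be the number of revealed crossing edges. Conditional on the revealed edges, the probability that some $\sigma \in \cP$ is $(8K|X|pn)$-weak is at most $e^{-(r+2)|X|pn}$. The expected number of fans in $\Gamma$ with $|X| = m$ is at most
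\[ n^m \bigg( \binom nd p^d \bigg)^{rm} \,\le\, e^{(r+1)mpn}. \]
So the claim fails with probability at most $\sum_{m \ge 1} e^{-mpn} = o(1)$.
\end{claimproof}

The next claim shows that~\eqref{eq:fan} comes for free.

\begin{claim}\label{clm:codeg}
Assume~\ref{A:deg} and~\ref{A:spec}. Then~\eqref{eq:fan} holds for every $X \subset V$ and all sets $U(v) \subset N_\Gamma(v)$.
\end{claim}

\begin{claimproof}[Proof of Claim~\ref{clm:codeg}]
We have $|U(v) \cap U(v')| \le (A^2)_{vv'}$. For $j = 1$, property~\ref{A:spec} gives
\[ \sum_{v,v' \in X} (A^2)_{vv'} \,=\, \|A\one_X\|_2^2 \,\le\, 2|X|^2p^2n + 18|X|pn. \]
For $j \ge 2$, fix $v$ and let $q = (A - p\one\one^T)A\one_{\{v\}}$. Then $(A^2)_{vv'} \le 2p^2n + |q_{v'}|$, and $\|q\|_j \le \|q\|_2 \le 3\sqrt{pn} \cdot \sqrt{2pn} \le 5pn$. Hence
\[ \sum_{v' \in X} \big( (A^2)_{vv'} \big)^j \,\le\, 2^j\Big( |X|(2p^2n)^j + (5pn)^j \Big), \]
and it remains to sum over $v \in X$.
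\end{claimproof}

Suppose now that $\Gamma$ satisfies~\ref{A:deg}, \ref{A:spec} and the conclusions of Claims~\ref{clm:low} and~\ref{clm:high}, and that $(G,\sigma)$ is a $(K,\delta)$-obstruction. Then $I \ne \emptyset$, and $\sigma$ is balanced because $\df(\sigma) < K\delta pn^2$. Let $X_0$ be the set of vertices that lie in at least $\eps pn$ edges of $I$, so that $|X_0| \le 2\delta n/\eps$.

\medskip
\noindent\emph{Case 1: at least half of the edges of $I$ avoid $X_0$.} Let $I'$ be the graph formed by these edges. By Vizing's theorem it is a union of $\lceil \eps pn \rceil$ matchings. Taking the largest of these matchings, we find $J \subset I'$ with $m = \lceil |I'|/\log n \rceil \le 2\delta pn^2/\log n$ edges and maximum degree at most $2\eps pn/\log n$. Note that $|I| \le 2m\log n$.

Since $J \subset G$ and $G$ is $H$-free, every member of $\cF_J$ that consists of crossing edges of $\Gamma$ contains an edge of $D$. Thus there are at most $|D|$ pairwise disjoint such members. As $\df(\sigma) + |D| < K|I| \le 2Km\log n$, the colouring $\sigma$ is $(2Km\log n)$-weak for $\cF_J$. This contradicts Claim~\ref{clm:low}.

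\medskip
\noindent\emph{Case 2: more than half of the edges of $I$ meet $X_0$.} Then $|I| \le 4|X_0|pn$ by~\ref{A:deg}. By~\ref{A:spec}, the average degree of $\Gamma[X_0]$ is at most $p|X_0| + 3\sqrt{pn} \le \eps pn/4$. Let $X$ be the set of vertices of $X_0$ with at most $\eps pn/2$ neighbours in $X_0$. Then $|X| \ge |X_0|/2$, so $|I| \le 8|X|pn$.

Since $\sigma$ is optimal for $G$, each $v \in X$ has at least $\eps pn$ neighbours in $G$ in every class. We can therefore choose sets $U_i(v) \subset (N_G(v) \cap V_i) \setminus X$ of size $d$. By Claim~\ref{clm:codeg} these form a fan in $\Gamma$, and $\sigma$ respects it. Again, every member of the associated family that consists of crossing edges of $\Gamma$ contains an edge of $D$, since otherwise adding the corresponding vertex $v$ would give a copy of $H$ in $G$. As $\df(\sigma) + |D| < 8K|X|pn$, this contradicts Claim~\ref{clm:high}, and completes the proof.
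\end{proof}

\section{The upper bound for \texorpdfstring{$p$}{p} constant}\label{sec:dense}

It remains to prove Proposition~\ref{prop:dense}. Here Lemma~\ref{lem:key} does not apply, because a planted edge is too likely to be present already. However, a union bound over colourings now deals with all but a bounded number of disjoint internal edges. For those we use the following lemma. The first statement of this kind, for the neighbourhood of one vertex in a maximum cut, was conjectured by DeMarco and Kahn and proved for most $p$ in~\cite{HSZ}. We give a direct proof of the version we need. Write $N(u,v) = N_\Gamma(u) \cap N_\Gamma(v)$.

\begin{lemma}\label{lem:split}
Fix $p_0, T > 0$, and let $p \ge p_0$. With high probability, every colouring with deficit at most $Tn$ satisfies $|N(u,v) \cap V_i| > p^2n/8r$ for all distinct $u,v \in V$ and all $i \in [r]$.
\end{lemma}

\begin{proof}
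By~\eqref{eq:def}, with high probability every colouring with deficit $O(n)$ has all classes of size $n/r + o(n)$. If $p > 1 - 1/8r$, then with high probability each set $N(u,v)$ omits at most $n/4r + o(n)$ vertices, and we are done. So assume that $p \le 1 - 1/8r$. Since permuting the colours does not change the deficit, we need only consider $i = 1$.

Given a graph $\Gamma'$ and $t \ge 0$, define
\[ W(\Gamma',t) \,:=\, \Ex_{\xi}\bigg[ \max_\sigma \sum_{w \in V_1} (p^2 - \xi_w) \bigg], \]
where $\sigma$ ranges over the colourings of $\Gamma'$ with deficit at most $t$, and the $\xi_w$ are independent Bernoulli variables of mean $p^2$. Note that $W(\Gamma',t) \ge 0$.

\setcounter{claim}{0}
\begin{claim}\label{clm:width}
If $t = O(n)$, then $\Ex\big[ W(\Gamma,t) \big] = o(n)$.
\end{claim}

\begin{claimproof}[Proof of Claim~\ref{clm:width}]
Fix a large constant $L$, and add $L$ new vertices to $\Gamma$ to form $\Gamma^+ = G(n+L,p)$. Deleting $L$ random vertices from a maximum cut of $\Gamma^+$ destroys, in expectation, at most a $2L/n$ fraction of its edges. By symmetry and~\eqref{eq:def},
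\begin{equation}\label{eq:ghost}
\Ex\big[ b(\Gamma^+) - b(\Gamma) \big] \,\le\, \frac{2L}{n}\,\Ex\big[ b(\Gamma^+) \big] \,=\, \bigg( 1 - \frac1r \bigg)Lpn + o(n).
\end{equation}
For $w \in V$, let $Z_w$ be the number of new neighbours of $w$. Take any colouring of $\Gamma$ with deficit at most $t$, and give colour $1$ to all new vertices. This shows that
\[ b(\Gamma^+) - b(\Gamma) + t \,\ge\, \sum_{w \notin V_1} Z_w \,=\, \sum_{w \in V} Z_w - Lp|V_1| + \sum_{w \in V_1}(Lp - Z_w). \]
With high probability $|V_1| \le n/r + o(n)$ for all such colourings. Taking expectations and using~\eqref{eq:ghost}, we obtain
\[ \Ex\bigg[ \max_\sigma \sum_{w \in V_1}(Lp - Z_w) \bigg] \,\le\, t + o(n). \]

Let $\xi_w$ be the indicator that $Z_w$ lies in the top $p^2$-fraction of its distribution, breaking ties independently at random. These are independent Bernoulli variables of mean $p^2$, independent of $\Gamma$. Every function of $\xi_w$ with mean zero is a multiple of $p^2 - \xi_w$, so $\Ex[Lp - Z_w \mid \xi_w] = a(p^2 - \xi_w)$ for some $a$. Here $a \ge \Ex[Z_w - Lp \mid \xi_w = 1]$. By the central limit theorem, this tends to infinity with $L$, uniformly in our range of $p$. Jensen's inequality now gives $a \cdot \Ex[W(\Gamma,t)] \le t + o(n)$. Since $L$ was arbitrary, the claim follows.
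\end{claimproof}

For distinct $u,v \in V$, let $\Gamma_{uv} = \Gamma - \{u,v\}$. Giving $u$ and $v$ colour $2$ turns a colouring of $\Gamma_{uv}$ with deficit at most $t$ into a colouring of $\Gamma$ with deficit at most $t + 2n$. Thus $W(\Gamma_{uv},t) \le W(\Gamma,t+2n)$. By Claim~\ref{clm:width} and Markov's inequality, with high probability
\begin{equation}\label{eq:small}
W\big( \Gamma_{uv},(T+2)n \big) \,\le\, \frac{p^2n}{8r}
\end{equation}
for all $u$ and $v$.

Fix $u$ and $v$, and condition on a graph $\Gamma_{uv}$ that satisfies~\eqref{eq:small}. The indicators $\xi_w$ of the events $w \in N(u,v)$ are independent Bernoulli variables of mean $p^2$. By the bounded differences inequality, with probability $1 - e^{-\Omega(n)}$ we have
\[ p^2\big| V_1 \setminus \{u,v\} \big| - \big| N(u,v) \cap V_1 \big| \,\le\, \frac{p^2n}{4r} \]
for every colouring of $\Gamma_{uv}$ with deficit at most $(T+2)n$. This includes the restriction of every colouring of $\Gamma$ with deficit at most $Tn$. Since such a colouring has $|V_1| = n/r + o(n)$, a union bound over $u$ and $v$ completes the proof.
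\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Set $\alpha = p_0^2/16r$, $\eps = \alpha/8K$ and $L = \lceil 24r/p_0^2 \rceil$. Let $K_r(h)$ be the complete $r$-partite graph with parts of size $h$. For some constant $\beta > 0$, the following hold with high probability.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B:embed} Let $U_1,\dots,U_r$ be disjoint sets of size at least $\eps n$. After deleting any $\beta n^2$ edges, $\Gamma$ contains a copy of $K_r(h)$ whose $i$th part lies in $U_i$ for each $i$.
\item\label{B:few} If $|U| \ge n/2r$, then there do not exist $L$ disjoint pairs $uv$ that all satisfy $|N(u,v) \cap U| \le p^2n/8r$.
\item\label{B:split} The conclusion of Lemma~\ref{lem:split} holds with $T = 4rLK$.
\end{enumerate}
For~\ref{B:embed}, fix the sets $U_i$. The expected number of copies is $\Omega(n^{rh})$, and each edge lies in $O(n^{rh-2})$ of them. By the bounded differences inequality, there are $\Omega(n^{rh})$ copies with probability $1 - e^{-\Omega(n^2)}$, and there are at most $(r+1)^n$ choices of the sets. For~\ref{B:few}, fix $U$ and the pairs, and count only common neighbours outside the pairs. These counts are independent, and each is too small with probability at most $e^{-p_0^2n/24r}$. So the union bound gives a failure probability of at most $2^n n^{2L}e^{-n} = o(1)$.

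Choose $\delta > 0$ with $K\delta \le \min\{\beta, 1/10r^2\}$, and suppose that $(G,\sigma)$ is a $(K,\delta)$-obstruction. Then $\sigma$ is balanced and $|D| \le \beta n^2$, so~\ref{B:embed} finds a copy of $K_r(h)$ in $G$ whenever $U_i \subset V_i$ for all $i$.

No vertex $v$ lies in $\eps n$ edges of $I$. Otherwise, since $\sigma$ is optimal, we could take $U_i = N_G(v) \cap V_i$, and the resulting copy of $K_r(h)$ together with $v$ would contain $H$. So if $M$ is a maximal matching in $I$, then $|I| \le 2\eps n|M|$.

Call an edge $uv \in M$ \emph{good} if $|N(u,v) \cap V_i| > p^2n/8r$ for every $i$. By~\ref{B:few}, fewer than $rL$ edges of $M$ are not good. If $|M| \le 2rL$, then $\df(\sigma) < K|I| \le 4rLKn$, and so all edges of $M$ are good by~\ref{B:split}. In either case, at least half of the edges of $M$ are good.

Let $uv$ be good, say with $u,v \in V_1$. We claim that at least $\alpha n$ edges of $D$ meet $\{u,v\}$. If not, then for each $i \ne 1$ the set $U_i = N_G(u) \cap N_G(v) \cap V_i$ has at least $p^2n/8r - \alpha n \ge \eps n$ vertices. Take $U_1 = V_1 \setminus \{u,v\}$ and apply~\ref{B:embed}. Mapping $xy$ to $uv$, and each other vertex $z$ of $H$ into part $\pi(z)$ of the copy of $K_r(h)$, embeds $H$ in $G$. This contradiction proves the claim.

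Each edge of $D$ meets at most two edges of $M$. Hence
\[ |D| \,\ge\, \frac{\alpha n|M|}{4} \,\ge\, \frac{\alpha|I|}{8\eps} \,=\, K|I|, \]
so $(G,\sigma)$ is not an obstruction. This completes the proof of the proposition, and with it the proofs of Theorems~\ref{thm:main} and~\ref{thm:stab}.
\end{proof}

\end{document}
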